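\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\s{{\mathbf s}}
\def\m{{\mathbf m}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\kb{{\mathbf k}}
\def\Nb{{\mathbf N}}
\def\Pb{{\mathbf P}}
\def\Qb{{\mathbf Q}}
\newcommand{\alphab}{\boldsymbol{\alpha}}
\newcommand{\betab}{\boldsymbol{\beta}}
\newcommand{\gammab}{\boldsymbol{\gamma}}
\newcommand{\kappab}{\boldsymbol{\kappa}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\nub}{\boldsymbol{\nu}}
\newcommand{\ellb}{\boldsymbol{\ell}}
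\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary approach to partially twisted multiple zeta-functions
and their values at non-positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multiple zeta-functions with polynomial denominators in which all
summation variables but one are twisted. Essouabri, Matsumoto and Rutard
obtained their meromorphic continuation and their values at non-positive
integer points, by means of the multiple Mellin-Barnes formula and a refinement
of de Crisenoy's continuation theorem. We give a short proof of these results,
under the same hypotheses, using finite differences in the twisted variables
and Taylor's formula for the untwisted one. De Crisenoy's continuation theorem
is reproved on the way. We also find that only one of their three families of
possible singular hyperplanes is needed.
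\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Empty sums are $0$ and
empty products are $1$. Fix $n,T,d\in\N$, put $r=n-1$, and let
$\mu_1,\ldots,\mu_r$ be complex numbers of modulus $1$, none of them equal
to $1$. This paper is concerned with the series
\begin{equation}\label{eq:zeta}
\zeta_n(\s;\Pb;\mub)=\sum_{\m\in\N^r}\sum_{m_n\geq1}
\frac{\mu_1^{m_1}\cdots\mu_r^{m_r}}
{P_1(\m)^{s_1}\cdots P_{T-1}(\m)^{s_{T-1}}P_T(\m,m_n)^{s_T}},
\end{equation}
where $\s=(s_1,\ldots,s_T)\in\C^T$,
\begin{equation}\label{eq:PT}
P_T=Q_0X_n^{a_0}+\cdots+Q_dX_n^{a_d}
\end{equation}
with integers $0\leq a_0<\cdots<a_d$, and
$P_1,\ldots,P_{T-1},Q_0,\ldots,Q_d\in\R[X_1,\ldots,X_r]$ satisfy the HDF
condition (Definition \ref{def:HDF} below). If $r\geq1$ we also assume that
\begin{equation}\label{eq:growth}
\bigl(P_1\cdots P_{T-1}(Q_0\cdots Q_d)^{1/(d+1)}\bigr)(\x)\to\infty
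\end{equation}
as $\x$ tends to infinity in $[1,\infty)^r$.

When every summation variable is twisted, de Crisenoy \cite{dC} showed through
an integral representation that the series attached to HDF polynomials
continues to an entire function. For the smaller class of hypoelliptic
polynomials, de Crisenoy and Essouabri \cite{dCE08} found a discrete proof,
based on a shift of the summation variables and several inductions.

In the partially twisted case, Komori \cite{Komo10} treated linear forms by
contour integration, and Essouabri and Matsumoto \cite{EM19} treated linear
forms and power sums by the Mellin-Barnes formula. The general series
\eqref{eq:zeta} was studied by Essouabri, Matsumoto and Rutard \cite{EMR}.
Their main results \cite[Theorem 22, Corollary 23 and Theorem 24]{EMR} are a
formula for its meromorphic continuation, a list of its possible singularities,
and an evaluation at non-positive integer points. To our knowledge theirs is
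the only proof so far in this generality. They first return to de Crisenoy's
integrals in order to bound the fully twisted function in vertical strips. They
then write \eqref{eq:zeta} as a $d$-fold Mellin-Barnes integral and move the
contours one at a time, through two recursive families of auxiliary integrals.

Our aim is to prove all three results more simply. We take the factor
$m_n^{a_d}$ out of $P_T$ and apply Taylor's formula, in the small quantities
$m_n^{a_j-a_d}$, to
\[
\bigl(Q_d+m_n^{a_{d-1}-a_d}Q_{d-1}+\cdots+m_n^{a_0-a_d}Q_0\bigr)^{-s_T}.
\]
The ratios $Q_j/Q_d$ may be unbounded, so the remainder need not be small
uniformly in $\m$. Its twisted sum over $\m$ is nevertheless small. The reason
is that the HDF inequalities are preserved, with the same constants, under
linear combinations with non-negative coefficients, and that these inequalities
allow finite differences to remove any polynomial growth in $\m$.

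Both devices have a long history. Summing a twisted series by finite
differences is Euler's transformation; see Sondow \cite{Sond94} for its use in
continuing the Riemann zeta-function. Binomial expansion into shifted zeta
values is a classical method in one variable (see for instance \cite{ERW09}),
and for $n=T=1$ the poles and special values were studied by Eie \cite{Eie90}.
The earlier work closest to ours in method is \cite{dCE08}, which uses both the
shift identity behind \eqref{eq:shift} and a truncated binomial expansion whose
remainder vanishes at non-positive integers. What we add is a direct estimate,
uniform over families of HDF polynomials, and its application to the untwisted
variable. Apart from calculus and basic complex analysis, we use only the poles
and residues of $\Gamma$ and $\zeta$ and the values of $\zeta$ at non-positive
integers. No result of \cite{dC}, \cite{dCE08} or \cite{EMR} is assumed.

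In Section \ref{sec:tools} we set up the summation method and state the uniform
estimate, which is proved in Section \ref{sec:proof-prop}. The theorems are
stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}.
Section \ref{sec:examples} contains two examples.

\section{Basic tools}\label{sec:tools}

We use the usual multi-index notation $|\gammab|$, $\gammab!$, $\x^{\gammab}$,
$\partial^{\gammab}$, and we put $[\x]=x_1\cdots x_r$. The variable $\x$ always
ranges over $[1,\infty)^r$.

\begin{definition}[de Crisenoy \cite{dC}]\label{def:HDF}
A polynomial $R\in\R[X_1,\ldots,X_r]$ satisfies the \emph{HDF condition} if it
is positive on $[1,\infty)^r$ and there is $\eps_0>0$ such that
$\partial^{\gammab}R(\x)\ll x_j^{-\eps_0}R(\x)$ whenever $\gamma_j\geq1$.
For $r=0$ this means that $R$ is a positive constant.
\end{definition}

For $0<\rho\leq1\leq C$, let $\mathcal P(\rho,C)$ be the set of real
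polynomials $R$ such that
\begin{equation}\label{eq:class}
C^{-1}\leq R(\x)\leq C[\x]^C,\qquad
|\partial^{\gammab}R(\x)|\leq C\,\x^{-\rho\gammab}R(\x)
\end{equation}
for all $\x$ and all $\gammab\in\N_0^r$.

\begin{lemm}\label{lem:HDF}
Let $R$ satisfy the HDF condition. If $\rho$ is small enough and $C$ is large
enough, then $R\in\mathcal P(\rho,C)$, and $R(\x)\gg x_j^{\rho}$ for every
variable $X_j$ which occurs in $R$.
\end{lemm}

\begin{proof}
Take $\rho$ with $\rho\deg R\leq\eps_0$. The derivative bound in
\eqref{eq:class} is trivial unless $1\leq|\gammab|\leq\deg R$. In that case,
among the indices $j$ with $\gamma_j\geq1$ choose one for which $x_j$ is
largest. Then $x_j^{-\eps_0}\leq\x^{-\rho\gammab}$, and the bound follows.

For the lower bounds we use a constant derivative, as in \cite{dCE08}. Every
monomial of $R$ divides a monomial $\mathbf X^{\gammab}$ of $R$ which is
maximal for divisibility. For such a monomial $\partial^{\gammab}R$ is a
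non-zero constant, so the derivative bound gives $R(\x)\gg\x^{\rho\gammab}$.
This proves both lower bounds. The upper bound holds for any polynomial.
\end{proof}

For $\y=(y_0,\ldots,y_{d-1})\in[0,1]^d$ put
\[
V_{\y}=Q_d+y_0Q_0+\cdots+y_{d-1}Q_{d-1}.
\]
If all the $Q_j$ lie in $\mathcal P(\rho,C)$, then adding their inequalities
\eqref{eq:class} shows that $V_{\y}\in\mathcal P(\rho,(d+1)C)$. We may
therefore fix $\rho$ and $C$ so that Lemma \ref{lem:HDF} applies to
$P_1,\ldots,P_{T-1},Q_0,\ldots,Q_d$ and
\begin{equation}\label{eq:uniform}
P_1,\ldots,P_{T-1},\ Q_0,\ldots,Q_d,\ V_{\y}\in\mathcal P(\rho,C)
\qquad\text{for all }\y\in[0,1]^d.
\end{equation}

Write $\s'=(s_1,\ldots,s_{T-1})$ and
$\Pb^{-\s'}=P_1^{-s_1}\cdots P_{T-1}^{-s_{T-1}}$. The fully twisted series
associated with \eqref{eq:zeta} is
\begin{equation}\label{eq:Zseries}
Z(\s';z_0,\ldots,z_d)=\sum_{\m\in\N^r}\mub^{\m}
\bigl(\Pb^{-\s'}Q_0^{-z_0}\cdots Q_d^{-z_d}\bigr)(\m).
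\end{equation}
It is denoted by $\zeta^{\mathrm{dC}}_{n-1}$ in \cite{EMR}. By
\eqref{eq:growth}, each of $X_1,\ldots,X_r$ occurs in one of the polynomials
in \eqref{eq:Zseries}. Also $P_T(\m,m_n)\geq Q_j(\m)$ for every $j$, and
$P_T(\m,m_n)\gg m_n$. Hence, by Lemma \ref{lem:HDF}, in each of
\eqref{eq:zeta} and \eqref{eq:Zseries} all the polynomials are $\gg1$ and
their product is $\gg(\max_jm_j)^{\rho}$. So both series converge absolutely
and locally uniformly when all the complex variables have real part greater
than $n/\rho$.

Next we describe Euler's transformation. Extend each function $f:\N^r\to\C$ by
zero to $\Z^r$, and put
\[
\nabla_jf(\m)=f(\m)-f(\m-\mathbf e_j),\qquad
\nabla=\nabla_1\cdots\nabla_r,\qquad
\lambda=\prod_{j=1}^r(1-\mu_j),
\]
where $\mathbf e_j$ is the $j$-th unit vector. Then $\lambda\neq0$, and
$\nabla f$ again vanishes outside $\N^r$. If $f\in\ell^1(\N^r)$, then
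$\nabla f\in\ell^1(\N^r)$, and shifting the indices gives
\begin{equation}\label{eq:shift}
\sum_{\m}\mub^{\m}\nabla f(\m)=\lambda\sum_{\m}\mub^{\m}f(\m).
\end{equation}

\begin{definition}\label{def:S}
If $\nabla^Lf\in\ell^1(\N^r)$ for some $L\in\N_0$, we set
\[
S(f)=\lambda^{-L}\sum_{\m\in\N^r}\mub^{\m}\nabla^Lf(\m).
\]
\end{definition}

By \eqref{eq:shift} this value does not change when $L$ is increased. Thus $S$
is well defined and linear, and $S(f)=\sum\mub^{\m}f(\m)$ for
$f\in\ell^1(\N^r)$. When $r=0$, $f$ is a number and $S(f)=f$. The following is
the main estimate of the paper.

\begin{prop}\label{prop:key}
Let $\mathcal K\subset\C^p$ be compact. There are $L\in\N$ and $C'>0$ such
that, for all $R_1,\ldots,R_p\in\mathcal P(\rho,C)$ and all $\z\in\mathcal K$,
the function $f=R_1^{-z_1}\cdots R_p^{-z_p}$ satisfies
\begin{equation}\label{eq:key}
|\nabla^Lf(\m)|\leq C'[\m]^{-2}\qquad(\m\in\N^r).
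\end{equation}
In particular $S(f)$ is defined for all $\z\in\C^p$ and is entire in $\z$.
\end{prop}

It follows that
\begin{equation}\label{eq:Z}
Z(\s';z_0,\ldots,z_d)=S\bigl(\Pb^{-\s'}Q_0^{-z_0}\cdots Q_d^{-z_d}\bigr)
\end{equation}
continues \eqref{eq:Zseries} to an entire function on $\C^{T+d}$. This is de
Crisenoy's continuation theorem \cite[Theorem A]{dC} for that series.

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof-prop}

All constants in this section are independent of $R_1,\ldots,R_p$ and of
$\z\in\mathcal K$. The bounds for $R_i$ in \eqref{eq:class} give
$f(\x)\ll[\x]^A$ for some $A>0$. By induction on $|\gammab|$, the quotient
$\partial^{\gammab}f/f$ is a linear combination of products
\[
\prod_h\frac{\partial^{\gammab^{(h)}}R_{i_h}}{R_{i_h}}
\qquad\text{with}\qquad\sum_h\gammab^{(h)}=\gammab,
\]
whose coefficients are polynomials in $\z$ not depending on the $R_i$. So
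\eqref{eq:class} gives
\begin{equation}\label{eq:symbol}
\partial^{\gammab}f(\x)\ll_{\gammab}[\x]^A\,\x^{-\rho\gammab}.
\end{equation}
(This is the familiar estimate for powers of hypoelliptic symbols.) Choose $L$
with $\rho L\geq A+2$.

Given $\m\in\N^r$, let $J=\{j\mid m_j>L\}$. Expand the operators $\nabla_j^L$
with $j\notin J$, and discard the terms which vanish because a coordinate is
not positive. This writes $\nabla^Lf(\m)$ as a sum of at most $2^{rL}$ terms
\[
\pm\Bigl(\prod_{j\in J}\nabla_j^L\Bigr)f(\m'),
\]
where $m_j'=m_j$ for $j\in J$ and $1\leq m_j'\leq L$ for $j\notin J$. In each
variable with index in $J$ we apply the identity
\[
\nabla^L\varphi(m)=\int_{[0,1]^L}\varphi^{(L)}(m-t_1-\cdots-t_L)\,
dt_1\cdots dt_L,
\]
valid for $\varphi$ smooth on $[1,\infty)$ and $m\geq L+1$. Each term is then,
up to sign, an average of $\bigl(\prod_{j\in J}\partial_j^L\bigr)f(\x)$ over
points $\x\in[1,\infty)^r$ with $x_j\geq m_j-L\geq m_j/(L+1)$ for $j\in J$ and
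$x_j\leq L$ for $j\notin J$. By \eqref{eq:symbol},
\[
\nabla^Lf(\m)\ll\prod_{j\in J}m_j^{-2}\ll[\m]^{-2},
\]
the last step because $m_j\leq L$ for $j\notin J$. This is \eqref{eq:key}. On
any given ball in $\C^p$, $S(f)$ is therefore a uniformly convergent series of
entire functions of $\z$. \qed

\section{Main results}\label{sec:results}

\subsection{Notation}

Put $\alpha_j=a_j-a_0$ and $\beta_j=a_d-a_j$, and let
\[
\alphab=(\alpha_1,\ldots,\alpha_d),\qquad
\betab=(\beta_0,\ldots,\beta_{d-1}).
\]
The entries of these two vectors are integers in $[1,a_d]$, and
$\beta_0=\alpha_d$. The letters
\[
\kb=(k_1,\ldots,k_d),\qquad
\nub=(\nu_0,\ldots,\nu_{d-1}),\qquad
\ellb=(\ell_1,\ldots,\ell_{d-1})
\]
denote tuples of non-negative integers. For $d=1$ there is exactly one $\ellb$,
the empty tuple. We write $\langle\cdot,\cdot\rangle$ for the scalar product
and $(w)_k=w(w+1)\cdots(w+k-1)$. We put $\widetilde B_k=(-1)^kB_k$, where $B_k$
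is the Bernoulli number with $B_1=-1/2$, so that
$\zeta(-k)=-\widetilde B_{k+1}/(k+1)$ for $k\in\N_0$. From now on
$\zeta_n(\s)$ stands for $\zeta_n(\s;\Pb;\mub)$.

\subsection{Statement of the results}

Everything will be deduced from the following expansion.

\begin{thm}\label{th:expansion}
For each $K\in\N$ there is a function $E_K$, holomorphic on the half-space
$a_d\Re s_T>1-K$ of $\C^T$, such that $\zeta_n(\s)$ is continued
meromorphically to this half-space by
\begin{align}\label{eq:expansion}
\zeta_n(\s)={}&\sum_{|\nub|<K}\frac{(-1)^{|\nub|}(s_T)_{|\nub|}}{\nub!}\,
\zeta\bigl(a_ds_T+\langle\betab,\nub\rangle\bigr)\,
Z(\s';-\nub,s_T+|\nub|)\notag\\
&+(s_T)_KE_K(\s).
\end{align}
\end{thm}

\begin{cor}\label{cor:poles}
The function $\zeta_n(\s)$ is meromorphic on $\C^T$. Its only possible
singularities are simple poles along the hyperplanes
\begin{equation}\label{eq:poles}
a_ds_T=1-\langle\betab,\nub\rangle\qquad(\nub\in\N_0^d),
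\end{equation}
and it is holomorphic at every point with $s_T\in\Z_{\leq0}$.
\end{cor}

\begin{proof}
Take $K$ arbitrarily large in \eqref{eq:expansion}. Only the Riemann zeta
factors have poles. If the factor of index $\nub$ has a pole at $s_T=-N$ with
$N\in\N_0$, then $a_d|\nub|\geq\langle\betab,\nub\rangle=a_dN+1$. Hence
$|\nub|>N$, and the zero of $(s_T)_{|\nub|}$ cancels the pole.
\end{proof}

The hyperplanes \eqref{eq:poles} make up the sets $\mathcal S^{(2)}_{\ellb}$ of
\cite[Corollary 23]{EMR}. So Corollary \ref{cor:poles} contains that result,
and shows that the sets $\mathcal S^{(1)}_{\ellb}$ and
$\mathcal S^{(3)}_{\kb}$ listed there may be omitted.

\begin{thm}[{Essouabri, Matsumoto and Rutard \cite[Theorem 24]{EMR}}]
\label{th:values}
For $\Nb=(\Nb',N)\in\N_0^{T-1}\times\N_0$ we have
\begin{align}\label{eq:values}
\zeta_n(-\Nb)={}&-\sum_{|\kb|\leq N}\frac{N!}{\kb!\,(N-|\kb|)!}\,
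\frac{\widetilde B_{a_0N+\langle\alphab,\kb\rangle+1}}
{a_0N+\langle\alphab,\kb\rangle+1}\,Z(-\Nb';|\kb|-N,-\kb)\notag\\
&+\frac{N!}{a_d}\sum_{(i,\ellb)}
\frac{(-1)^{|\ellb|+i+N}(|\ellb|+i-N-1)!}{i!\,\ellb!}\notag\\
&\hspace{90pt}\times Z(-\Nb';-i,-\ellb,|\ellb|+i-N),
\end{align}
where $(i,\ellb)$ runs over the solutions in $\N_0\times\N_0^{d-1}$ of
$\alpha_di+\sum_{j=1}^{d-1}\beta_j\ell_j=a_dN+1$.
\end{thm}

The continuation formula of \cite{EMR} has a different shape from
\eqref{eq:expansion}. It is not needed for the two preceding results, but we
recover it as well. Put
\[
g_{\ellb}=\frac{1-a_0s_T+\sum_{j=1}^{d-1}\alpha_j\ell_j}{\alpha_d},\qquad
\widetilde g_{\ellb}=\frac{a_ds_T-1+\sum_{j=1}^{d-1}\beta_j\ell_j}{\alpha_d},
\]
and
\begin{align*}
\mathcal A_{\kb}(\s)&=\frac{(-1)^{|\kb|}}{\kb!}\,\Gamma(s_T+|\kb|)\,
\zeta\bigl(a_0s_T-\langle\alphab,\kb\rangle\bigr)\,Z(\s';s_T+|\kb|,-\kb),\\
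\mathcal B_{\ellb}(\s)&=\frac{(-1)^{|\ellb|}}{\alpha_d\,\ellb!}\,
\Gamma(\widetilde g_{\ellb})\,\Gamma(g_{\ellb})\,
Z(\s';\widetilde g_{\ellb},-\ellb,g_{\ellb}).
\end{align*}
Given $M_1,\ldots,M_d\in\N_0$ and $\eta_1,\ldots,\eta_d\in(0,1)$, put
\begin{align*}
\xi_-&=\min\bigl\{\beta_1(M_1+\eta_1),\ldots,
\beta_{d-1}(M_{d-1}+\eta_{d-1}),\,M_d+\eta_d\bigr\},\\
\xi_+&=\min\bigl\{\alpha_1(M_1+\eta_1),\ldots,\alpha_d(M_d+\eta_d)\bigr\}.
\end{align*}
We write $\kb\leq\mathbf M$ if $k_j\leq M_j$ for $1\leq j\leq d$, and
$\ellb\leq\mathbf M$ if $\ell_j\leq M_j$ for $1\leq j\leq d-1$.

\begin{thm}[{Essouabri, Matsumoto and Rutard \cite[Theorem 22]{EMR}}]
\label{th:gamma}
On the domain
\[
\mathcal H=\{\s\in\C^T\mid a_d\Re s_T>1-\xi_-,\ a_0\Re s_T<1+\xi_+\}
\]
there is a holomorphic function $H$ such that
\begin{equation}\label{eq:gamma}
\zeta_n(\s)=\frac1{\Gamma(s_T)}\Bigl(H(\s)
+\sum_{\kb\leq\mathbf M}\mathcal A_{\kb}(\s)
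+\sum_{\ellb\leq\mathbf M}\mathcal B_{\ellb}(\s)\Bigr).
\end{equation}
\end{thm}

\begin{rem}
In \cite{EMR} this formula is written in terms of the entire function
\[
F(\s;\z)=(v-1)\zeta(v)\,Z(\s';s_T-z_1-\cdots-z_d,\z),\qquad
v=a_0s_T+\langle\alphab,\z\rangle.
\]
Substituting this definition gives exactly \eqref{eq:gamma}, since $v=1$ at
$\z=(-\ellb,g_{\ellb})$. The formula is stated there for small $\eps>0$ on the
strip
\[
\max\Bigl(\eps,\frac{1+\eps}{a_d}\Bigr)-\frac{\xi_-}{a_d}<\Re s_T<
\frac{1-\eps+\xi_+}{a_0},
\]
with no upper bound if $a_0=0$. All these strips are contained in $\mathcal H$.
\end{rem}

\section{Proofs of the theorems}\label{sec:proofs}

We first prove the expansion \eqref{eq:expansion}. Theorem \ref{th:values} then
follows by substitution, and Theorem \ref{th:gamma} by comparing residues.
Throughout this section $w=s_T$.

\subsection{Meromorphic continuation}

\begin{proof}[Proof of Theorem \ref{th:expansion}]
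For $m\in\N$ put $\y(m)=(m^{-\beta_0},\ldots,m^{-\beta_{d-1}})\in[0,1]^d$, so
that $P_T(\x,m)=m^{a_d}V_{\y(m)}(\x)$. If all $\Re s_t>n/\rho$, absolute
convergence gives
\begin{equation}\label{eq:slices}
\zeta_n(\s)=\sum_{m\geq1}m^{-a_dw}\,S\bigl(\Pb^{-\s'}V_{\y(m)}^{-w}\bigr).
\end{equation}
Write $\Qb^{\nub}=Q_0^{\nu_0}\cdots Q_{d-1}^{\nu_{d-1}}$. Taylor's formula for
$u\mapsto V_{u\y}^{-w}$ on $[0,1]$, together with the multinomial theorem,
gives at every point $\x$
\begin{align*}
V_{\y}^{-w}={}&\sum_{|\nub|<K}\frac{(-1)^{|\nub|}(w)_{|\nub|}}{\nub!}\,
\y^{\nub}\,\Qb^{\nub}Q_d^{-w-|\nub|}\\
&+(w)_K\sum_{|\nub|=K}\frac{(-1)^KK}{\nub!}\,\y^{\nub}
\int_0^1(1-u)^{K-1}\Qb^{\nub}V_{u\y}^{-w-K}\,du.
\end{align*}
We multiply by $\Pb^{-\s'}$ and apply $S$. The terms of the first sum are
evaluated by \eqref{eq:Z}. For the second sum, \eqref{eq:uniform} and
Proposition \ref{prop:key} show that $\Pb^{-\s'}\Qb^{\nub}V_{u\y}^{-w-K}$
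satisfies \eqref{eq:key} with the same $L$ and $C'$ for all $u\in[0,1]$, all
$\y\in[0,1]^d$ and all $\s$ in a given compact set. Since $\nabla^L$ commutes
with integration in $u$, the function
\[
I_{\nub}(\s;\y)=S\Bigl(\int_0^1(1-u)^{K-1}\,
\Pb^{-\s'}\Qb^{\nub}V_{u\y}^{-w-K}\,du\Bigr)
\]
is defined and entire in $\s$, and it is bounded on compact sets uniformly
in $\y$.

Now insert the result in \eqref{eq:slices}, using
$\y(m)^{\nub}=m^{-\langle\betab,\nub\rangle}$. We obtain \eqref{eq:expansion}
with
\[
E_K(\s)=\sum_{|\nub|=K}\frac{(-1)^KK}{\nub!}
\sum_{m\geq1}\frac{I_{\nub}(\s;\y(m))}{m^{a_dw+\langle\betab,\nub\rangle}}.
\]
Here $\langle\betab,\nub\rangle\geq K$, so the series converges locally
uniformly on the half-space $a_d\Re w>1-K$.
\end{proof}

\subsection{Values at non-positive integer points}

\begin{proof}[Proof of Theorem \ref{th:values}]
Take $K>a_dN+1$ in \eqref{eq:expansion}, put $\s'=-\Nb'$ and let $w\to-N$. The
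remainder term disappears because $(-N)_K=0$.

The tuples $\nub$ with $|\nub|\leq N$ correspond bijectively to the tuples
$\kb$ with $|\kb|\leq N$ through $(\nub,N-|\nub|)=(N-|\kb|,\kb)$. Under this
correspondence
\[
\frac{(-1)^{|\nub|}(-N)_{|\nub|}}{\nub!}=\frac{N!}{\kb!\,(N-|\kb|)!},\qquad
a_dN-\langle\betab,\nub\rangle=a_0N+\langle\alphab,\kb\rangle.
\]
So these terms give the first sum in \eqref{eq:values}.

If $|\nub|>N$, then
\[
(w)_{|\nub|}\sim(-1)^NN!\,(|\nub|-N-1)!\,(w+N)\qquad(w\to-N).
\]
The term therefore tends to $0$ unless its zeta factor has a pole at $w=-N$,
that is, unless $\langle\betab,\nub\rangle=a_dN+1$. Every solution of this
equation satisfies $N<|\nub|<K$, and its zeta factor is asymptotic to
$1/(a_d(w+N))$. Writing $\nub=(i,\ellb)$, we get the second sum in
\eqref{eq:values}.
\end{proof}

\subsection{The formula with gamma factors}

\begin{proof}[Proof of Theorem \ref{th:gamma}]
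Take $K>\xi_-$ and multiply \eqref{eq:expansion} by $\Gamma(w)$. On
$\mathcal H$ we have $a_d\Re w>1-K$, hence also $\Re w+K>0$, so the remainder
$\Gamma(w+K)E_K(\s)$ is holomorphic there. It remains to show that
\begin{equation}\label{eq:difference}
\sum_{|\nub|<K}\mathcal C_{\nub}-\sum_{\kb\leq\mathbf M}\mathcal A_{\kb}
-\sum_{\ellb\leq\mathbf M}\mathcal B_{\ellb}
\end{equation}
is holomorphic on $\mathcal H$, where
\[
\mathcal C_{\nub}(\s)=\frac{(-1)^{|\nub|}}{\nub!}\,\Gamma(w+|\nub|)\,
\zeta\bigl(a_dw+\langle\betab,\nub\rangle\bigr)\,Z(\s';-\nub,w+|\nub|).
\]
We shall use the identities
\begin{equation}\label{eq:g}
g_{\ellb}+\widetilde g_{\ellb}=w+|\ellb|,\qquad
a_dg_{\ellb}+a_0\widetilde g_{\ellb}=1+\sum_{j=1}^{d-1}a_j\ell_j.
\end{equation}

Each term of \eqref{eq:difference} is an entire function times two gamma or
zeta factors which depend only on $w$. These two factors have no common pole.
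Indeed, at the pole of the zeta factor of $\mathcal C_{\nub}$ we have
$a_d(w+|\nub|)\geq1$, and at that of $\mathcal A_{\kb}$ we have $w>0$. By
\eqref{eq:g}, $g_{\ellb}$ and $\widetilde g_{\ellb}$ cannot both be
non-positive. So all poles are simple, and it suffices to check that the
residues in $w$ cancel. The poles of all the functions $\mathcal A_{\kb}$,
$\mathcal B_{\ellb}$, $\mathcal C_{\nub}$ fall into pairs of three kinds.

\smallskip
(i) For $\kappab=(\kappa_0,\ldots,\kappa_d)\in\N_0^{d+1}$, the gamma factors of
$\mathcal C_{(\kappa_0,\ldots,\kappa_{d-1})}$ and
$\mathcal A_{(\kappa_1,\ldots,\kappa_d)}$ have a pole at $w=-|\kappab|$. Both
terms have residue
\[
\frac{(-1)^{|\kappab|}}{\kappab!}\,
\zeta(-a_0\kappa_0-\cdots-a_d\kappa_d)\,Z(\s';-\kappab).
\]

(ii) For $\nub=(i,\ellb)$, the zeta factor of $\mathcal C_{\nub}$ has its pole
at $w=(1-\langle\betab,\nub\rangle)/a_d$. This is the point where
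$\widetilde g_{\ellb}=-i$, and there $g_{\ellb}=w+|\nub|$ by \eqref{eq:g}.
Since $\widetilde g_{\ellb}$ has slope $a_d/\alpha_d$ in $w$, both
$\mathcal C_{\nub}$ and $\mathcal B_{\ellb}$ have residue
\[
\frac{(-1)^{|\nub|}}{a_d\,\nub!}\,\Gamma(w+|\nub|)\,Z(\s';-\nub,w+|\nub|).
\]

(iii) Suppose $a_0>0$. For $\kb=(\ellb,k_d)$, the zeta factor of
$\mathcal A_{\kb}$ has its pole at $w=(1+\langle\alphab,\kb\rangle)/a_0$. This
is the point where $g_{\ellb}=-k_d$, and there
$\widetilde g_{\ellb}=w+|\kb|$. Since $g_{\ellb}$ has slope $-a_0/\alpha_d$,
both $\mathcal A_{\kb}$ and $-\mathcal B_{\ellb}$ have residue
\[
\frac{(-1)^{|\kb|}}{a_0\,\kb!}\,\Gamma(w+|\kb|)\,Z(\s';w+|\kb|,-\kb).
\]
If $a_0=0$, the two factors in question are finite constants.

\smallskip
Finally, suppose that the pole lies in $\mathcal H$. Then
$a_d|\kappab|<\xi_-$ in case (i), $\langle\betab,\nub\rangle<\xi_-$ in
case (ii), and $\langle\alphab,\kb\rangle<\xi_+$ in case (iii). By the
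definition of $\xi_\pm$ and the bounds $1\leq\beta_j\leq a_d$ for $j<d$, every
entry of index $j\geq1$ of the tuple concerned is less than $M_j+\eta_j$, and
so is at most $M_j$. In cases (i) and (ii) the sum of the entries is also less
than $K$. Hence both members of the pair occur in \eqref{eq:difference}, and
their residues cancel.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples $n=2$ and $T=1$, and $\zeta_\mu(s)$ is the continuation of
$\sum_{m\geq1}\mu^mm^{-s}$.

\begin{example}
Let $P_1=X_1+X_2$, so that $Q_0=X_1$, $Q_1=1$ and $Z(z_0,z_1)=\zeta_\mu(z_0)$.
Theorem \ref{th:expansion} reads
\[
\zeta_2(s)=\sum_{k<K}\binom{-s}{k}\zeta_\mu(-k)\,\zeta(s+k)+(s)_KE_K(s).
\]
This holds although the binomial series of $(1+m_1/m_2)^{-s}$ diverges in
general for $m_1>m_2$. At $s=0$ we find
\[
\zeta_2(0)=-\frac12\zeta_\mu(0)-\zeta_\mu(-1)
=-\frac{\mu}{2(1-\mu)}-\frac{\mu}{(1-\mu)^2}.
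\]
The same value comes from the identity
$\zeta_2(s)=(\mu\zeta(s)-\zeta_\mu(s))/(1-\mu)$, obtained by grouping the terms
according to $m_1+m_2$.
\end{example}

\begin{example}
Let $P_1=1+X_2+X_1^qX_2^2$ with $q\in\N$, the polynomial considered in
\cite[Section 8]{EMR}. Here $\betab=(2,1)$ and
$Z(z_0,z_1,z_2)=\zeta_\mu(qz_2)$. At $s=0$ only $\nub=(0,0)$ and $\nub=(0,1)$
contribute to \eqref{eq:expansion}, whence
\[
\zeta_2(0)=\zeta(0)\zeta_\mu(0)
-\lim_{s\to0}s\,\zeta(2s+1)\,\zeta_\mu(q(s+1))
=-\frac{\zeta_\mu(0)+\zeta_\mu(q)}{2}.
\]
For $\mu=-1$ and $q=2$ this is $1/4+\pi^2/24$. The transcendental values found
in \cite{EMR} thus come from the Taylor terms in which a zero of
$(s_T)_{|\nub|}$ meets the pole of $\zeta$.
\end{example}

\end{document}
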